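\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cK}{{\cal K}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\Omega}
\newcommand{\oom}{\overline\Omega}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{\bf A short proof of the convergence of the discrete Morse
semiflow for American option pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bfseries Abstract.}
Ishii and Omata proved that the discrete Morse semiflow for the American
call option converges uniformly at the rate $\sqrt h\,|\log h|$, where
$h$ is the time step, and that its free boundaries converge. We give a
short and elementary proof of both theorems. It yields the optimal rate
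$\sqrt h$ for the solutions and the rate $h^{1/6}$ for the free
boundaries, with explicit constants independent of the maturity.
\end{quote}

\section{Introduction}

This paper concerns a time discretization of the obstacle problem
\begin{equation}
\label{bs}
\left\{\begin{array}{l}
\displaystyle\min\Big\{-C_\tau-\frac{\sigma^2}{2}S^2C_{SS}-(r-q)SC_S+rC,\
C-\Phi\Big\}=0,\\[2mm]
C(T,S)=\Phi(S):=\max(S-K,0),\qquad C(\tau,0)=0,
\end{array}\right.
\end{equation}
where $0<\tau<T$ and $S>0$. Its solution is the price of an American
call with strike $K$, volatility $\sigma$, interest rate $r$ and dividend
rate $q$. As in Ishii - Omata \cite{IO}, we take $\sigma=\sqrt2$ and
$r>q>0$. The regions $\{C>\Phi\}$ and $\{C=\Phi\}$ are separated by a
curve, the optimal exercise boundary, which was analyzed by van Moerbeke
\cite{vM}.

No closed formula is known for the price or for this curve, and their
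approximation has a large literature. Jaillet - Lamberton - Lapeyre
\cite{JLL} justified an implicit difference scheme by variational
inequalities. Carr \cite{Ca} arrived at a time-discrete scheme by
randomizing the maturity, and Bouchard - El Karoui - Touzi \cite{BET}
proved its convergence. Hu - Liang - Jiang \cite{HLJ} obtained the order
$1/2$ in the time step for an explicit difference scheme, and
\v Si\v ska \cite{Si} the order $1/4$ for implicit schemes with possibly
degenerate coefficients.

Omata - Iwasaki - Nakane - Xiong - Sakuma \cite{OINXS} computed the price
by the discrete Morse semiflow (DMS), which minimizes a quadratic
functional at each time step of length $h$. Ishii - Omata
\cite[Theorems 2.1, 2.2]{IO} showed that its uniform error is
$O(\sqrt h\,|\log h|)$ and that its free boundaries converge. Theirs is
the only proof of these results known to us. It uses penalization,
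regularity theory for the exact solution, barriers, pointwise bounds for
iterated Green operators, a product formula for semigroups, and the
doubling of variables for viscosity solutions.

The DMS is also the implicit Euler scheme for a convex gradient flow in
$L^2$. Optimal error estimates for such schemes are due to Baiocchi
\cite{Ba}, Savar\'e \cite{Sa}, Rulla \cite{Ru} and Nochetto - Savar\'e -
Verdi \cite{NSV}. Moon - Nochetto - von Petersdorff - Zhang \cite{MNPZ}
derived energy norm estimates for American options. For general initial
data of finite energy, this theory gives the order $\sqrt h$ in $L^2$,
which is too weak to imply the uniform estimate of \cite{IO}.

Our aim is to prove both theorems of \cite{IO}, in a stronger form, by
supplementing the energy method with convexity in the space variable.
The argument has three steps.
\begin{itemize}
\item[(a)] The approximate solutions are convex and have the same slope
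bounds as the payoff. Hence the cube of their uniform distance is
controlled by the square of their $L^2$ distance.
\item[(b)] Applied to the first time step, (a) shows that the energy
$D_1$ lost in that step is $O(\sqrt h)$.
\item[(c)] The squared $L^2$ error never exceeds $4hD_1=O(h^{3/2})$.
A second use of (a) gives the uniform error $O(\sqrt h)$.
\end{itemize}
The computation behind (c) is that of \cite{NSV}; it is short and we give
it in full. The inequality in (a) is of Gagliardo - Nirenberg type, and
preservation of convexity is familiar for option prices (see Ekstr\"om
\cite{Ek}). For the free boundaries we combine the uniform error with a
nondegeneracy estimate, an idea of Brezzi - Caffarelli \cite{BC} and
Nochetto \cite{No}. Our contribution is the combination (a)--(c). We use
no result of \cite{IO}. We quote only the classical existence theorem for
the exact solution and the strong minimum principle, and the latter
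serves only to describe the contact sets.

Section 2 contains the scheme and the main results. In Section 3 we fix
the notion of solution. Section 4 treats the DMS: we prove (a) and (b) in
Subsection 4.1 and the nondegeneracy in Subsection 4.2. In Section 5 we
carry out (c) and conclude. The Appendix shows that the order $\sqrt h$
is optimal.

\section{Approximation scheme and Main Results}

We keep the setting of \cite{IO}. Let
$$
\al:=\frac{r-q-1}{2},\quad \be:=\al^2+r,\quad
\varphi(x):=e^{\al x}\max(e^x-1,0),\quad x_0:=\log\frac rq .
$$
In the variables $t=T-\tau$, $x=\log(S/K)$, $u=S^\al C/K^{\al+1}$, and
after truncation to $\om:=(-1,1)$, the problem (\ref{bs}) reads
\begin{equation}
\label{P}
\left\{\begin{array}{ll}
\min\{u_t-u_{xx}+\be u,\ u-\varphi\}=0 & \mbox{in }(0,T)\times\om,\\
u(0,x)=\varphi(x) & \mbox{for }x\in\oom,\\
u(t,\pm1)=\varphi(\pm1) & \mbox{for }t\in(0,T).
\end{array}\right.
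\end{equation}
For $x>0$ we have $\varphi''=e^{\al x}\{(\al+1)^2e^x-\al^2\}>0$, because
$(\al+1)^2-\al^2=r-q$. Moreover $\varphi'(+0)=1$. Thus $\varphi$ is
nonnegative and convex, and
$$
0\le\varphi'\le L:=\varphi'(1)\quad\mbox{a.e. in }\om .
$$
We also record that
\begin{equation}
\label{f}
f:=\be\varphi-\varphi''=re^{\al x}(e^{x-x_0}-1)\quad\mbox{for }x>0 .
\end{equation}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the
norm of $L^2(\om)$, and $\|\cdot\|_\infty$ for the maximum norm. Put
\begin{gather*}
a(v,w):=\int_\om(v'w'+\be vw)\,dx,\qquad E(v):=\frac12a(v,v),\\
\cK:=\{v\in H^1(\om)\;|\;v-\varphi\in H^1_0(\om),\ v\ge\varphi\}.
\end{gather*}
Given $h>0$, the DMS starts from $u_0:=\varphi$. For $m\ge1$, $u_m$ is
the unique minimizer over $\cK$ of the coercive and strictly convex
functional
$$
J_m(v):=\frac1{2h}\|v-u_{m-1}\|^2+E(v).
$$
When $r<qe$, that is, $x_0\in(0,1)$, the free boundaries are
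$$
x^*(t):=\sup\{x\in\om\;|\;u(t,x)>\varphi(x)\},\qquad
x_m:=\sup\{x\in\om\;|\;u_m(x)>\varphi(x)\}
$$
for $0<t<T$ and $m\ge1$. Both take the value $x_0$ at the initial time.
We shall see that these two sets are the intervals $(-1,x^*(t))$ and
$(-1,x_m)$, so the definitions agree with those of \cite{IO}. Finally, let
$$
u^h(t,x):=u_m(x),\quad x^h(t):=x_m\qquad
\mbox{for }t\in[mh,(m+1)h),\ m\ge0 .
$$

\begin{theorem}
\label{th1}
Let $r>q$. For all $T>0$ and $h>0$,
$$
\sup_{(t,x)\in[0,T]\times\oom}|u^h(t,x)-u(t,x)|\le 2L\sqrt h .
$$
\end{theorem}

\begin{theorem}
\label{th2}
Let $q<r<qe$. For all $T>0$ and $h>0$,
$$
\sup_{t\in[0,T)}|x^h(t)-x^*(t)|\le\Big(\frac{12L}{r}\Big)^{1/3}h^{1/6}.
$$
\end{theorem}

\begin{remark}{\rm
(1) These statements contain \cite[Theorems 2.1, 2.2]{IO}. There the time
interval is $[0,T-\delta]$, the first bound is $O(\sqrt h\,|\log h|)$,
and the free boundaries are shown to converge, without a rate, provided
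that $x^*$ stays away from $\partial\om$.

(2) The same proofs apply to $\om=(-R,R)$ for any $r>q$ and $R>x_0$. One
takes $L=\varphi'(R)$ and replaces the constant $r/2$ in (\ref{g2}) below
by $re^{-R/2}$.
}\end{remark}

\section{Solutions of the problem (\ref{P})}

For $w\in\cK$ and $p\in L^2(\om)$, the following two conditions are
equivalent:
\begin{align}
\label{vi}
&(p,v-w)+a(w,v-w)\ge0\quad\mbox{for all }v\in\cK,\\
\label{evi}
&(p,w-v)\le E(v)-E(w)\quad\mbox{for all }v\in\cK.
\end{align}
Indeed, $E(v)-E(w)=a(w,v-w)+E(v-w)$, so (\ref{vi}) implies (\ref{evi}).
For the converse, replace $v$ by $w+s(v-w)$, divide by $s$ and let
$s\searrow0$.

By a solution of (\ref{P}) we mean a function $u\in H^1(0,T;L^2(\om))$
such that $u(0)=\varphi$, $u(t)\in\cK$ for $t\in[0,T]$, and
\begin{equation}
\label{sol}
\mbox{(\ref{vi}) and (\ref{evi}) hold with $w=u(t)$, $p=u_t(t)$
for a.e. $t$.}
\end{equation}
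The solution considered in \cite{IO} has $u_t,u_{xx}\in L^2$ and
satisfies (\ref{P}) almost everywhere. It is a solution in this sense,
as one sees by integrating $(u_t-u_{xx}+\be u)(v-u)\ge0$ over $\om$.

Existence and uniqueness are classical. If $F$ is a proper, convex and
lower semicontinuous functional on a Hilbert space $H$ and
$F(\varphi)<\infty$, then there is exactly one $u\in H^1(0,T;H)$ with
$u(0)=\varphi$ and $-u_t\in\partial F(u)$ a.e., and $F(u(t))$ is bounded
on $[0,T]$ (Brezis \cite[Th\'eor\`emes 3.4, 3.6]{Br}). We take
$H=L^2(\om)$, $F=E$ on $\cK$ and $F=+\infty$ elsewhere. Being continuous
in $L^2(\om)$ and bounded in $H^1(\om)$, $u$ is continuous on
$[0,T]\times\oom$.

Theorem \ref{th1} requires nothing more about $u$. For Theorem \ref{th2}
we recall the strong minimum principle \cite[Chapter VI]{Li}. Let $I$ be
an open interval and $c\ge0$. If a continuous weak supersolution $g\ge0$
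of $g_t-g_{xx}+cg=0$ in $(0,T)\times I$ vanishes at a point $(t_0,y)$ of
this set, then $g=0$ on $(0,t_0]\times I$. This covers in particular
functions $g$ independent of $t$.

\begin{lemma}
\label{pos}
If $q<r<qe$, then $u>\varphi$ in $(0,T)\times(-1,x_0)$.
\end{lemma}

\noindent{\bf Proof.}
Taking $v=u(t)+\eta$ with $0\le\eta\in H_0^1(\om)$ in (\ref{vi}), we get
$u_t-u_{xx}+\be u\ge0$ weakly. Since $u(t,1)>0$, the minimum principle
gives $u>0$ in $(0,T)\times\om$, which is the claim for $x\le0$. In
$(0,T)\times(0,x_0)$ the function $g=u-\varphi\ge0$ satisfies
$g_t-g_{xx}+\be g\ge-f>0$. It cannot vanish on an open set, and so it is
positive. $\square$

\section{The discrete Morse semiflow}

For $m\ge1$ we denote the increment and the energy loss of the $m$-th
step by
$$
d_m:=u_m-u_{m-1},\qquad D_m:=E(u_{m-1})-E(u_m).
$$
The first variation of $J_m$ gives (\ref{vi}), and hence (\ref{evi}),
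with $w=u_m$ and $p=d_m/h$. That is, for all $v\in\cK$,
\begin{align}
\label{dvi}
&(d_m,v-u_m)+h\,a(u_m,v-u_m)\ge0,\\
\label{devi}
&(d_m,u_m-v)\le h\{E(v)-E(u_m)\}.
\end{align}
In the open set $\{u_m>\varphi\}$ variations of either sign are allowed.
Therefore $u_m$ is of class $C^2$ there, and
\begin{equation}
\label{ode}
u_m''=\frac{d_m}{h}+\be u_m\quad\mbox{in }\{u_m>\varphi\}.
\end{equation}

\subsection{Some properties of the DMS}

\begin{lemma}
\label{shape}
For every $m\ge1$ we have $d_m\ge0$, $u_m$ is convex, and
$0\le u_m'\le L$ a.e.
\end{lemma}

\noindent{\bf Proof.}
{\it Step 1.} We have $d_1\ge0$ because $u_1\in\cK$. Suppose $d_m\ge0$
and put $\eta:=\max(-d_{m+1},0)$. Use (\ref{dvi}) with
$v=u_m-\eta=\min(u_m,u_{m+1})$, and (\ref{dvi}) for $m+1$ with
$v=u_{m+1}+\eta$. The sum of the two inequalities is
$$
0\le(d_{m+1}-d_m,\eta)+h\,a(d_{m+1},\eta)
=-\|\eta\|^2-(d_m,\eta)-h\,a(\eta,\eta).
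$$
Hence $\eta=0$, that is, $d_{m+1}\ge0$.

{\it Step 2.} Suppose that $u_m$ is not convex. Then there are an affine
function $\ell$ and an interval $(b,c)\subset\om$ such that $u_m>\ell$ in
$(b,c)$ and $u_m=\ell$ at $b$ and $c$. As $\varphi$ is convex and
$\varphi\le\ell$ at $b$ and $c$, we have $\varphi\le\ell<u_m$ in $(b,c)$.
By (\ref{ode}) and Step 1, $u_m''\ge0$ in $(b,c)$. Thus $u_m\le\ell$
there, a contradiction.

Finally, $u_m\ge\varphi$ with equality at $\pm1$. So convexity gives, for
a.e. $x$,
$$
0\le\frac{u_m(x)-u_m(-1)}{x+1}\le u_m'(x)\le\frac{u_m(1)-u_m(x)}{1-x}
\le\frac{\varphi(1)-\varphi(x)}{1-x}\le L.\quad\square
$$

\begin{lemma}
\label{tent}
If $v\in H^1_0(\om)$ and $|v'|\le L$ a.e., then
$\|v\|_\infty^3\le\frac32L\|v\|^2$.
\end{lemma}

\noindent{\bf Proof.}
Let $M:=\|v\|_\infty=|v(y)|$. Then $|v(x)|\ge M-L|x-y|$ on $\oom$. Since
$v(\pm1)=0$, the interval $|x-y|\le M/L$ lies in $\oom$. Therefore
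$$
\|v\|^2\ge2\int_0^{M/L}(M-Ls)^2\,ds=\frac{2M^3}{3L}.\quad\square
$$

\begin{lemma}
\label{drop}
We have
\begin{gather}
\label{chain}
hD_{m+1}\le\|d_m\|^2\le hD_m\quad\mbox{for all }m\ge1,\\
\label{first}
D_1\le\tfrac43L^2\sqrt h .
\end{gather}
\end{lemma}

\noindent{\bf Proof.}
The choice $v=u_{m-1}$ in (\ref{devi}) gives $\|d_m\|^2\le hD_m$ for all
$m$. The choice $v=u_{m+1}$ then gives
$$
hD_{m+1}\le(d_m,d_{m+1})\le\tfrac12\|d_m\|^2+\tfrac12hD_{m+1},
$$
and (\ref{chain}) follows.

The distribution $\varphi''$ is a positive measure $\mu$ on $\om$ of
total mass $L$. Since $E$ is convex and $\be\varphi d_1\ge0$,
$$
D_1\le-a(\varphi,d_1)\le-\int_\om\varphi'd_1'\,dx
=\int_\om d_1(x)\,\mu(dx)\le L\|d_1\|_\infty .
$$
Both $u_1'$ and $\varphi'$ take values in $[0,L]$, so Lemma \ref{tent}
applies to $d_1$. Together with (\ref{chain}) it yields
$$
D_1^3\le L^3\|d_1\|_\infty^3\le\tfrac32L^4\|d_1\|^2\le\tfrac32L^4hD_1 .
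$$
This proves (\ref{first}), because $\sqrt{3/2}<4/3$. $\square$

\subsection{Free boundary for the DMS}

This subsection is needed only for Theorem \ref{th2}.

\begin{lemma}
\label{fb}
Let $q<r<qe$. For every $m\ge0$, the function $g:=u_m-\varphi$ satisfies
\begin{equation}
\label{nd}
g(y)\ge\frac r6(z-y)^3\quad
\mbox{whenever }x_0\le y<z<1\mbox{ and }g(z)>0 .
\end{equation}
If $m\ge1$, then $x_m\ge x_0$ and $\{g>0\}=(-1,x_m)$.
\end{lemma}

\noindent{\bf Proof.}
For $m=0$ there is nothing to prove, so let $m\ge1$. By (\ref{ode}),
$d_m\ge0$, (\ref{f}) and $e^{\al x}\ge e^{-1/2}>1/2$ on $(0,1)$, we have
\begin{equation}
\label{g2}
g''\ge f\ge\frac r2(x-x_0)\quad\mbox{in }\{g>0\}\cap(x_0,1).
\end{equation}
Let $(b,c)$ be the component of this set which contains $z$. On $[b,c]$
the function $g$ is convex, and $g(c)=0<g(z)$. Hence $g'(z)<0$ and
$g(b)>0$, and the latter forces $b=x_0$. Taylor's formula at $z$ now
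gives (\ref{nd}):
$$
g(y)\ge\int_y^z(s-y)g''(s)\,ds\ge\frac r2\int_y^z(s-y)^2\,ds
=\frac r6(z-y)^3 .
$$

Next, (\ref{dvi}) implies $-u_m''+(\be+1/h)u_m\ge\varphi/h\ge0$ weakly in
$\om$, and so $-g''+(\be+1/h)g\ge-f>0$ in $(0,x_0)$. As in Lemma
\ref{pos}, the minimum principle gives $u_m>0$ in $\om$ and $g>0$ in
$(0,x_0)$. Thus $g>0$ in $(-1,x_0)$. By (\ref{nd}), $g>0$ in $[x_0,x_m)$
as well. $\square$

\section{Proofs of main results}

We first bound the $L^2$ error by the energy lost in the first step,
following the method of \cite{NSV}.

\begin{proposition}
\label{L2}
For all $t\in[0,T]$ we have $\|u(t)-u^h(t)\|^2\le4hD_1$.
\end{proposition}

\noindent{\bf Proof.}
Let $U$ be the piecewise linear interpolant of the DMS:
$$
U(t):=u_m-\theta d_m\in\cK,\quad\theta:=m-\frac th\in[0,1],\qquad
\mbox{for }(m-1)h\le t\le mh .
$$
On this interval $U_t=d_m/h$. We use (\ref{sol}) with $v=U(t)$ and the
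convexity of $E$, and then (\ref{devi}) with $v=u(t)$ and (\ref{chain}).
For a.e. $t$ we obtain
\begin{align*}
(u_t,u-U)&\le E(U)-E(u)\le E(u_m)+\theta D_m-E(u),\\
(U_t,U-u)&=\frac1h(d_m,u_m-u)-\frac\theta h\|d_m\|^2
\le E(u)-E(u_m)-\theta D_{m+1}.
\end{align*}
Adding the two lines, we get
$$
\frac{d}{dt}\|u-U\|^2\le2\theta(D_m-D_{m+1}).
$$
By (\ref{chain}), the sequence $D_m$ is nonnegative and nonincreasing.
The integral of $2\theta$ over one time step is $h$, and $u(0)=U(0)$.
Hence
$$
\|u(t)-U(t)\|^2\le h\sum_{m\ge1}(D_m-D_{m+1})\le hD_1 .
$$
For $(m-1)h\le t<mh$ we also have
$\|U(t)-u^h(t)\|^2\le\|d_m\|^2\le hD_1$. The triangle inequality
completes the proof. $\square$

\bigskip
\noindent{\bf Proof of Theorem \ref{th1}.}
Fix $t\in[0,T]$. Proposition \ref{L2} and (\ref{first}) give
$$
\|u(t)-u^h(t)\|^2\le\tfrac{16}3L^2h^{3/2}\quad\mbox{for all }h>0 .
$$
In particular $u^h(t)\to u(t)$ in $L^2(\om)$ as $h\to0$. The bounds
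$0\le u^h_x(t)\le L$ of Lemma \ref{shape} pass to the limit in the sense
of distributions, so $0\le u_x(t)\le L$. Thus, for every $h>0$, Lemma
\ref{tent} applies to $u(t)-u^h(t)$, and
$$
\|u(t)-u^h(t)\|_\infty^3\le\tfrac32L\cdot\tfrac{16}3L^2h^{3/2}
=(2L\sqrt h)^3.\quad\square
$$

\bigskip
\noindent{\bf Proof of Theorem \ref{th2}.}
Since $x^h(0)=x^*(0)$, we may fix $t\in(0,T)$. If $u(t,z)>\varphi(z)$,
then $u^h(t,z)>\varphi(z)$ for all small $h$ by Theorem \ref{th1}.
Letting $h\to0$ in Lemma \ref{fb}, we find that (\ref{nd}) also holds for
$g=u(t)-\varphi$. With Lemma \ref{pos}, this shows that $x^*(t)\ge x_0$
and $\{u(t)>\varphi\}=(-1,x^*(t))$.

Now let $h>0$ be arbitrary, and suppose that $y:=x^h(t)<x^*(t)$. Then
$y\ge x_0$ and $u^h(t,y)=\varphi(y)$. We let $z\nearrow x^*(t)$ in
(\ref{nd}) for $g=u(t)-\varphi$ and obtain
$$
\frac r6|x^*(t)-x^h(t)|^3\le u(t,y)-\varphi(y)=u(t,y)-u^h(t,y)
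\le2L\sqrt h .
$$
If $x^*(t)<x^h(t)$, the same argument applies with $y:=x^*(t)$ and
$g=u^h(t)-\varphi$. $\square$

\section{Appendix}

We check that the order $\sqrt h$ in Theorem \ref{th1} cannot be
improved. Fix $\psi\in C_c^2(\om)$ with $\psi\ge0$ and $\psi(0)=1$, and
put $\eta(x):=\psi(x/\sqrt h)$ for $h<\min(1,T)$. Take $m=1$ and
$v=u_1+\eta$ in (\ref{dvi}). Since $\varphi'(+0)=1$, integration by parts
gives
$$
\Big(d_1,\ \frac\eta h-\eta''+\be\eta\Big)\ge-a(\varphi,\eta)
=1-\int_0^1f\eta\,dx=1+O(\sqrt h).
$$
The left-hand side is at most $M\|d_1\|_\infty/\sqrt h$, with $M$
independent of $h$. Hence $\|d_1\|_\infty\ge\sqrt h/(2M)$ for small $h$.
At $t=h$ the function $u^h$ jumps by $d_1$, whereas $u$ is continuous.
Therefore
$$
\sup_{[0,T]\times\oom}|u^h-u|\ge\frac12\|d_1\|_\infty
\ge\frac{\sqrt h}{4M}\quad\mbox{for small }h .
$$
We make no claim of optimality at a fixed positive time, or for the
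exponent $1/6$ in Theorem \ref{th2}.

\end{document}
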